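\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Anisotropic fractional conductivity]{An elementary proof of uniqueness for the anisotropic fractional conductivity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional gradient, Calder\'on problem, conductivity equation, Riesz potential}
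\subjclass[2020]{Primary 35R30; secondary 26A33, 31B15}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Covi's uniqueness theorem for the anisotropic fractional conductivity equation with exterior measurements on arbitrary, possibly disjoint, open sets. The proof rests on the conservation of the nonlocal current and on a classical property of Riesz potentials, which we derive from the Weierstrass approximation theorem. It needs no reduction to a Schr\"odinger equation, no Runge approximation and no regularity of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Fix $s\in(0,1)$ and a bounded open set $\Omega\subset\R^n$, with exterior $\Omega_e:=\R^n\setminus\overline\Omega$. A matrix function $A\in L^\infty(\R^{2n},\R^{n\times n})$ gives rise to the anisotropic fractional conductivity operator
$$\mathbf C^s_Au:=(\nabla\cdot)^s(A(x,y)\cdot\nabla^su),$$
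where $\nabla^s$ is the two-point gradient of nonlocal vector calculus \cite{DGLZ12} and $(\nabla\cdot)^s$ is its adjoint. If $u$ solves
\begin{equation}\label{direct}
\begin{array}{rll}
\mathbf C^s_Au&=0&\quad\mbox{in }\Omega,\\
u&=f&\quad\mbox{in }\Omega_e,
\end{array}
\end{equation}
then the Dirichlet-to-Neumann (DN) map $\Lambda_A$ sends $f$ to $\mathbf C^s_Au|_{\Omega_e}$. Precise definitions are given in Section \ref{sec-oper}. Sources are placed in an open set $W_1\subset\Omega_e$, and the response is recorded in an open set $W_2\subset\Omega_e$. The operator depends on $A$ only through the symmetrization
$$A_s(x,y):=\tfrac14\left(A(x,y)+A(y,x)+A^T(x,y)+A^T(y,x)\right),$$
so the inverse problem reads:

\medskip
\textbf{Q:} \emph{Is $A_s$ determined by the data $\Lambda_Af|_{W_2}$, $f\in C^\infty_c(W_1)$?}
\medskip

Problems of this kind originate in the work \cite{GSU20} on the fractional Schr\"odinger equation. Isotropic, separable conductivities, that is, $A(x,y)=a(x)a(y)Id$, were treated in \cite{C20,CRZ22,RZ22b} by means of the fractional Liouville reduction, and a related model of elasticity was treated in \cite{CdHS23}. For non-separable, anisotropic matrices, Covi \cite{C22} answered \textbf{Q} within the following classes.

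\begin{definition}\label{def-gauge}
We write $A_1\sim A_2$, and say that $A_1,A_2$ are in gauge, when
$$A_{2,s}(x,y)=(1+\rho(x))(1+\rho(y))A_{1,s}(x,y),\qquad x,y\in\R^n,$$
for some $\rho\in C^\infty_c(\Omega)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{C22}}]\label{main-theorem}
Let $s\in(0,1)$, let $\Omega\subset\R^n$ be bounded and open, and let $W_1,W_2\subset\Omega_e$ be non-empty open sets. Suppose that $A_1,A_2\in L^\infty(\R^{2n},\R^{n\times n})$ satisfy assumptions \ref{A1}--\ref{A4} of Section \ref{subsec-ass}. Then $A_{1,s}=A_{2,s}$ if and only if $A_1\sim A_2$ and
\begin{equation}\label{data}
\Lambda_{A_1}f|_{W_2}=\Lambda_{A_2}f|_{W_2}\qquad\mbox{for all }f\in C^\infty_c(W_1).
\end{equation}
\end{theorem}

The proof in \cite{C22}, the only one known to us, expands $A_s$ in a series of separable terms and performs a Liouville reduction on each of them. This yields a Schr\"odinger-type equation for sequences of matrices. The theorem then follows from the well-posedness of that equation, an Alessandrini identity and a Runge approximation property, which in turn relies on the unique continuation theorem of \cite{GSU20}.

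Our proof works with the scalar kernel $K(x,y)$ of $\mathbf C^s_{A_1}$ and has two steps. Let $u_1,u_2$ be the solutions for $A_1,A_2$ with the same datum $f$. First, the measurements show that a Riesz potential vanishes in $W_2$, and this forces $u_1=(1+\rho)u_2$. Second, neither solution sends any net current out of $\Omega$. When these two balances are subtracted, the solutions cancel and leave the \emph{flux identity}
$$\iint K(x,y)f(x)\rho(y)\,dx\,dy=0.$$
Thus another Riesz potential vanishes in $W_1$, and this forces $\rho=0$.

The first step is not new. For isotropic, separable conductivities, the equality of weighted solutions is due to Railo and Zimmermann \cite[Lemma 3.14]{RZ22b}, who used it to avoid Runge approximation. Uhlmann and Zimmermann \cite{UZ26}, whose argument is the closest to ours, derive it directly from the bilinear form for bounded measurable conductivities, without the Liouville reduction. Both papers take $W_1=W_2$. In particular, the last step of \cite{UZ26} evaluates $\Lambda f$ on the support of $f$, which is impossible when $W_1\cap W_2=\emptyset$. Our contribution is the flux identity, which replaces that step and uses no further measurement. It exploits the vanishing of $\rho$ outside $\Omega$, and without such a condition uniqueness can fail for disjoint sets \cite{RZ22a}.

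\subsection{Organization of the rest of the article}
Section \ref{sec-prel} fixes the notation and proves the lemma on Riesz potentials. Section \ref{sec-oper} recalls the assumptions and sets up the direct problem. Section \ref{sec-id} contains the two integral identities, from which Theorem \ref{main-theorem} is deduced in Section \ref{sec-mainproof}. Section \ref{sec-extra} is a supplement, not needed for that proof, showing that assumption \ref{A4} can be omitted.

\section{Preliminaries}\label{sec-prel}

\subsection{Fractional Sobolev spaces and operators}
Integrals without a specified domain are taken over $\R^n$ or $\R^{2n}$. The space $H^s(\R^n)$ carries the norm $(\|u\|_{L^2}^2+[u]_s^2)^{1/2}$, where
$$[u]_s^2:=\iint\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy.$$
We let $\widetilde H^s(\Omega)$ be the closure of $C^\infty_c(\Omega)$ in $H^s(\R^n)$. Its elements vanish almost everywhere in $\R^n\setminus\Omega$. With $C_{n,s}>0$ the normalizing constant of the fractional Laplacian, the fractional gradient is
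$$\nabla^su(x,y):=(u(y)-u(x))\,\zeta(x,y),\qquad\zeta(x,y):=\sqrt{\frac{C_{n,s}}2}\,\frac{x-y}{|x-y|^{n/2+s+1}}.$$

\subsection{Riesz potentials}
For a compactly supported $g\in L^1(\R^n)$ and $p>0$, set
$$I_pg(x):=\int\frac{g(y)}{|x-y|^p}\,dy,\qquad x\notin\supp g.$$
The next lemma is classical and goes back to M.~Riesz \cite{Ri38}; see also \cite[Theorem 1.2]{GSU20}. The idea of reaching the heat kernel through powers of the Laplacian also appears in \cite{FGKU21,GU21}.

\begin{lemma}\label{riesz}
Let $p>\max\{0,n-2\}$, and let $g\in L^1(\R^n)$ have compact support. If $I_pg=0$ in a non-empty open set $W$ disjoint from $\supp g$, then $g=0$.
\end{lemma}

\begin{proof}
Differentiation under the integral sign gives $\Delta I_qg=q(q+2-n)I_{q+2}g$ in $W$, and the constant is positive for $q\geq p$. Hence $I_{p+2k}g=0$ in $W$ for $k=0,1,2,\dots$, that is,
$$\int|x-y|^{-p}P\left(|x-y|^{-2}\right)g(y)\,dy=0$$
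for all $x\in W$ and all polynomials $P$. Fix $x\in W$. For $y\in\supp g$, the variable $t=|x-y|^{-2}$ stays in a compact subinterval of $(0,\infty)$. On this interval $t^{-p/2}e^{-1/t}$ is a uniform limit of polynomials, by the Weierstrass theorem. Therefore
$$\int e^{-|x-y|^2}g(y)\,dy=0,\qquad x\in W.$$
Since $g$ has compact support, the left-hand side is real analytic in $x\in\R^n$, so it vanishes identically. The Fourier transform of the Gaussian has no zeros, and thus $\hat g=0$.
\end{proof}

\section{The anisotropic fractional conductivity equation}\label{sec-oper}

\subsection{Assumptions}\label{subsec-ass}
The assumptions of \cite{C22} are as follows, where $\odot$ is the entrywise product of matrices.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Almost everywhere in $\R^{2n}$,
$$A_s(x,y)=\sum_{k\in\N}\beta_k(x)\odot\beta_k(y)+\sum_{k\in\N}\phi_k(x)\odot\phi_k(y).$$
Here each $\beta_k\in L^\infty(\R^n,\R^{n\times n})$ is symmetric and equals a constant matrix $\tilde\beta_k$ in $\Omega_e$, while each $\phi_k\in L^2(\R^n,\C^{n\times n})$ is symmetric and has compact support in $\Omega$.
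\item\label{A2} There is $\nu>0$ such that $\xi\cdot A_s(x,y)\xi\geq\nu|\xi|^2$ for all $x,y,\xi\in\R^n$.
\item\label{A3} For some $\eps>0$, the $C^{2s+\eps}(\R^n)$ norms of the entries of all the $\beta_k$ and $\phi_k$ have a finite sum.
\item\label{A4} Each $\beta_k$ is a scalar function times $Id$.
\end{enumerate}

By \ref{A1}, for $x\in\Omega_e$ we have $A_s(x,y)=\sum_k\tilde\beta_k\odot\beta_k(y)$. This does not depend on $x$, and by \ref{A4} it is a multiple of $Id$. In view of \ref{A2}, there is thus a bounded function $\gamma\geq\nu$ such that
\begin{equation}\label{exterior}
A_s(x,y)=\gamma(y)Id\qquad\mbox{for a.e. }(x,y)\in\Omega_e\times\R^n.
\end{equation}
The proof of Theorem \ref{main-theorem} uses only \ref{A2} and \eqref{exterior}.

\subsection{The operator}
By definition, $\langle\mathbf C^s_Au,v\rangle=B_A(u,v):=\iint\nabla^sv\cdot A\nabla^su\,dx\,dy$ for $u,v\in H^s(\R^n)$. The integral is unchanged if $A(x,y)$ is replaced by $A^T(x,y)$ or by $A(y,x)$. Hence
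\begin{equation}\label{form}
B_A(u,v)=\iint K_A(x,y)(u(x)-u(y))(v(x)-v(y))\,dx\,dy,\qquad K_A:=\zeta\cdot A_s\zeta.
\end{equation}
The scalar kernel $K_A$ is symmetric in $x,y$, and it lies between two positive multiples of $|x-y|^{-n-2s}$. Lemma \ref{riesz} shows that it has the following injectivity property.

\begin{lemma}\label{injective}
Let $W\subset\Omega_e$ be non-empty and open, and let $g\in L^1(\R^n)$ vanish a.e. outside $\Omega$. If
$$\iint K_A(x,y)\varphi(x)g(y)\,dx\,dy=0\qquad\mbox{for all }\varphi\in C^\infty_c(W),$$
then $g=0$.
\end{lemma}

\begin{proof}
By \eqref{exterior}, the integral equals $\frac{C_{n,s}}2\int\varphi\,I_{n+2s}(\gamma g)\,dx$. So the continuous function $I_{n+2s}(\gamma g)$ vanishes in $W$, and $\gamma g=0$ by Lemma \ref{riesz}. Since $\gamma\geq\nu$, we get $g=0$.
\end{proof}

\subsection{Well-posedness and the DN map}
If $v\in\widetilde H^s(\Omega)$, restricting the integral $[v]_s^2$ to $x\in\Omega$ and to $y$ in a fixed ball of $\Omega_e$ gives $[v]_s^2\geq c\|v\|^2_{L^2}$ with $c>0$. The bounded form $B_A$ is therefore coercive on $\widetilde H^s(\Omega)$. By the Lax--Milgram theorem, for every $f\in C^\infty_c(\Omega_e)$ there is a unique $u\in f+\widetilde H^s(\Omega)$ with
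$$B_A(u,v)=0\qquad\mbox{for all }v\in\widetilde H^s(\Omega).$$
This is the weak solution of \eqref{direct}. It equals $f$ a.e. in $\R^n\setminus\Omega$, so it has compact support and belongs to $L^1(\R^n)$. The DN map is given by $\langle\Lambda_Af,\varphi\rangle:=B_A(u,\varphi)$ for $\varphi\in C^\infty_c(\Omega_e)$.

\section{Two integral identities}\label{sec-id}

In this section we assume $A_1\sim A_2$. We set $m:=1+\rho$ and $K:=K_{A_1}$, so that
$$K_{A_2}(x,y)=m(x)m(y)K(x,y).$$
We fix $f\in C^\infty_c(\Omega_e)$ and let $u_1,u_2$ be the corresponding solutions for $A_1,A_2$.

\begin{proposition}\label{dn-identity}
If $\varphi\in C^\infty_c(\Omega_e)$ and $\supp\varphi\cap\supp f=\emptyset$, then
$$\langle(\Lambda_{A_1}-\Lambda_{A_2})f,\varphi\rangle=2\iint K(x,y)\varphi(x)(mu_2-u_1)(y)\,dx\,dy.$$
\end{proposition}

\begin{proof}
The supports of $u_j$ and $\varphi$ are disjoint compact sets. Expanding the product in \eqref{form} and using the symmetry of the kernel, we find
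$$B_{A_j}(u_j,\varphi)=-2\iint K_{A_j}(x,y)\varphi(x)u_j(y)\,dx\,dy,\qquad j=1,2.$$
Now subtract, noting that $K_{A_2}(x,y)=m(y)K(x,y)$ for $x\in\Omega_e$.
\end{proof}

\begin{proposition}[Flux identity]\label{flux}
If $u_1=mu_2$, then $\displaystyle\iint K(x,y)f(x)\rho(y)\,dx\,dy=0$.
\end{proposition}

\begin{proof}
Since $u_1=mu_2$, we have
\begin{equation}\label{currents}
m(x)m(y)(u_2(x)-u_2(y))-(u_1(x)-u_1(y))=u_1(x)\rho(y)-u_1(y)\rho(x).
\end{equation}
Fix an open set $U$ with $\supp\rho\subset U\Subset\Omega$. Choose $\chi_k\in C^\infty_c(\Omega)$ such that $0\leq\chi_k\leq1$, $\chi_k=1$ in $U$, and $\chi_k\to1$ pointwise in $\Omega$. We test both equations with $\chi_k$ and subtract. By \eqref{currents}, and because $\chi_k=1$ on $\supp\rho$,
\begin{align*}
0&=B_{A_2}(u_2,\chi_k)-B_{A_1}(u_1,\chi_k)\\
&=\iint K(x,y)\big(u_1(x)\rho(y)-u_1(y)\rho(x)\big)(\chi_k(x)-\chi_k(y))\,dx\,dy\\
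&=\iint\big(F_k(x,y)+F_k(y,x)\big)\,dx\,dy,
\end{align*}
where
$$F_k(x,y):=K(x,y)(\chi_k(x)-1)u_1(x)\rho(y).$$
The function $F_k$ vanishes unless $x\notin U$ and $y\in\supp\rho$, and $K$ is bounded on the set of such pairs. Thus $|F_k|\leq C|u_1(x)||\rho(y)|\in L^1(\R^{2n})$ with $C$ independent of $k$, and the computation above gives $\iint F_k=0$. Finally, $(\chi_k-1)u_1\to-f$ almost everywhere, because $u_1=f$ a.e. outside $\Omega$ and $f=0$ in $\Omega$. The identity follows by dominated convergence.
\end{proof}

\section{Proof of the main theorem}\label{sec-mainproof}

\begin{proof}[Proof of Theorem \ref{main-theorem}]
If $A_{1,s}=A_{2,s}$, then $A_1\sim A_2$ with $\rho=0$, and the DN maps coincide by \eqref{form}.

Conversely, assume $A_1\sim A_2$ and \eqref{data}. After shrinking $W_1$ and $W_2$, we may suppose that they are disjoint. Let $f\in C^\infty_c(W_1)$, and keep the notation of Section \ref{sec-id}. The function $g:=mu_2-u_1$ is integrable. It vanishes a.e. outside $\Omega$, where $m=1$ and $u_1=u_2=f$. By \eqref{data} and Proposition \ref{dn-identity},
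$$\iint K(x,y)\varphi(x)g(y)\,dx\,dy=0\qquad\mbox{for all }\varphi\in C^\infty_c(W_2),$$
so $g=0$ by Lemma \ref{injective}. Since $f$ was arbitrary, Proposition \ref{flux} now gives
$$\iint K(x,y)f(x)\rho(y)\,dx\,dy=0\qquad\mbox{for all }f\in C^\infty_c(W_1).$$
A second application of Lemma \ref{injective} yields $\rho=0$, that is, $A_{1,s}=A_{2,s}$.
\end{proof}

\begin{remark}
Neither $A_j$ nor $\rho$ was ever differentiated. The same proof applies, with equalities understood almost everywhere, to all bounded measurable $A_1,A_2$ satisfying \ref{A2} and \eqref{exterior}, and to all $\rho\in L^\infty$ with compact support in $\Omega$.
\end{remark}

\section{Anisotropic exterior values}\label{sec-extra}

Assumption \ref{A4} entered only through Lemma \ref{injective}. In \cite[Remark 6.2]{C22} it is suggested that \ref{A4} could be replaced by a maximum principle for the operator $g\mapsto\sum_{i,j}\partial_i\partial_j(\Gamma_{ij}g)$, with $\Gamma$ as below. Passing to the adjoint operator shows that no replacement is needed. In this section only, we use the following case of Schauder's theorem \cite[Theorem 6.14]{GT01}: if $D$ is a ball, $\alpha\in(0,1)$, and $\Gamma\in C^\alpha(\overline D,\R^{n\times n})$ is symmetric and uniformly positive definite, then for every $\psi\in C^\alpha(\overline D)$ the equation
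$$\Gamma:\nabla^2v:=\sum_{i,j}\Gamma_{ij}\partial_i\partial_jv=\psi$$
has a solution $v\in C^{2,\alpha}(\overline D)$.

\begin{proposition}
Lemma \ref{injective}, and hence Theorem \ref{main-theorem}, holds under assumptions \ref{A1}--\ref{A3} alone.
\end{proposition}

\begin{proof}
Assumption \ref{A4} is automatic for $n=1$, so let $n\geq2$. For $x\in\Omega_e$ we have $A_s(x,y)=G(y):=\sum_k\tilde\beta_k\odot\beta_k(y)$. The matrix $G$ is symmetric, uniformly positive definite and H\"older continuous, and so is $\Gamma:=(\tr G)Id+2sG$. Put $p:=n+2s-2\in(n-2,n)$. Since $\tr\Gamma=(p+2)\tr G$, for $z\neq0$ we have
$$\Gamma(y):\nabla_z^2|z|^{-p}=p(p+2)\frac{z\cdot\Gamma(y)z}{|z|^{p+4}}-p\,\frac{\tr\Gamma(y)}{|z|^{p+2}}=2sp(p+2)\frac{z\cdot G(y)z}{|z|^{n+2s+2}}.$$
For $z=x-y$ and $x\in\Omega_e$, the right-hand side is a positive constant times $K_A(x,y)$. The hypothesis of Lemma \ref{injective} therefore says that $|\cdot|^{-p}*h=0$ in $W$, where $h:=\sum_{i,j}\partial_i\partial_j(\Gamma_{ij}g)$ is a distribution supported in $\overline\Omega$.

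Let $\eta_\delta$ be a standard mollifier, and fix a ball $W'\Subset W$. For all small $\delta$, the support of $h*\eta_\delta$ is disjoint from $W'$, and $I_p(h*\eta_\delta)=0$ in $W'$. Lemma \ref{riesz} gives $h*\eta_\delta=0$, whence $h=0$. By approximation, $\int_\Omega g\,(\Gamma:\nabla^2v)\,dy=0$ for every $v$ of class $C^2$ near $\overline\Omega$. Given $\psi\in C^\infty_c(\Omega)$, we solve $\Gamma:\nabla^2v=\psi$ in a ball containing $\overline\Omega$ and obtain $\int g\psi\,dy=0$. Hence $g=0$.
\end{proof}

\end{document}
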